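\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\WR}{\operatorname{WReach}}

\title{Testing Induced-Subgraph Freeness in Graphs of Bounded Expansion,\\ with and without Pair Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite family $\F$ of graphs and a graph class of bounded expansion, with no restriction on degrees. We give a one-sided tester for induced-$\F$-freeness on this class that makes $2^{O(\eps^{-1}\log(2/\eps))}$ random-neighbor and pair queries, whatever the number $n$ of vertices. This covers planar graphs and all classes that exclude a minor or a topological minor. The bound is tight up to the logarithm in the exponent, even for two-sided error.

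Peng and Yu~\cite{PY26} test induced-$H$-freeness on outerplanar graphs with $\operatorname{poly}(1/\eps)$ queries and no pair queries. We show that such a result is impossible for the larger classes. For one fixed graph $H^\star$, a tester without pair queries needs $\Omega(\sqrt n)$ queries on a class of bounded expansion, and $\eps^{-\Omega(\log(1/\eps))}$ queries already on planar graphs.
\end{abstract}

\section{Introduction}

A \emph{property tester} inspects a few places of a large object and decides whether the object has a given property or must be changed substantially to acquire it~\cite{RS96,GGR98}. For graphs, a basic example is \emph{induced-$\F$-freeness}: no vertex set induces a member of the finite family $\F$.

In the \emph{dense graph model}, Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS00} showed that this property is testable with a number of queries independent of the size of the graph. Alon and Shapira~\cite{AS08} extended this to all hereditary properties. In the \emph{bounded-degree model} of Goldreich and Ron~\cite{GR02}, induced copies can be found by exploring whole neighborhoods. Much more is testable there when the input excludes a minor~\cite{CSS09,NS13}.

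For sparse graphs of unbounded degree, the theory has mostly concerned \emph{non-induced} copies. Czumaj and Sohler~\cite{CS19} proved that $H$-freeness is testable on minor-free graphs by querying random neighbors, and Esperet and Norin~\cite{EN22} extended this to all monotone properties. Humeau, Kant\'e, Mock, Picavet, and Vigny~\cite{HKMPV25} proved that $H$-freeness is testable on every class of \emph{bounded expansion}. These classes include all minor-free and all bounded-degree classes. Bounded degeneracy alone does not suffice; Lachish, Levi, Newman, and Reidl~\cite{LLNR26} determine which forbidden subgraphs are one-sided testable under that weaker promise.

Far less is known for induced copies. Babu, Khoury, and Newman~\cite{BKN16} test every property of outerplanar graphs with $\operatorname{poly}(\log n)$ queries. Peng and Yu~\cite{PY26} recently tested induced-$H$-freeness on outerplanar graphs with $\eps^{-O_H(1)}$ random-neighbor queries. They observe that neighbor sampling cannot tell whether two high-degree vertices are adjacent, and they ask whether the structure of the input can make up for this. Their proof separates the high-degree vertices from one another. As they point out, this is impossible in the planar graph $K_{2,N}$, and they leave the planar case open.

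Two questions arise. Is induced-subgraph freeness testable on all classes of bounded expansion, as its non-induced counterpart is? And what is lost if a tester cannot ask whether two given vertices are adjacent? Such \emph{pair queries} belong to the standard \emph{general graph model}~\cite{KKR04}, along with degree and indexed-neighbor queries. Without them, one has the \emph{adjacency-list model}.

\subsection{Our Contributions}

As in~\cite{PY26}, an $n$-vertex graph is $\eps$-far from a property if more than $\eps n$ edge additions and deletions are needed to reach it. The edited graph may lie outside the input class. Our main result answers the first question.

\begin{theorem}[Bounded expansion]\label{thm:main}
Let $\mathcal C$ be a class of bounded expansion and $\F$ a finite family of nonempty graphs. Then induced-$\F$-freeness is one-sided testable on $\mathcal C$ with $2^{O(\eps^{-1}\log(2/\eps))}$ random-neighbor and pair queries. The implied constant depends only on $\mathcal C$ and $\F$.
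\end{theorem}

The exponential dependence on $1/\eps$ is necessary.

\begin{theorem}[An almost matching lower bound]\label{thm:exp}
There are a finite family $\F$ and a class $\mathcal C$ excluding a topological minor with the following property. Every tester for induced-$\F$-freeness on $\mathcal C$ in the general graph model, with query complexity independent of $n$, makes $2^{\Omega(1/\eps)}$ queries. This holds even with two-sided error.
\end{theorem}

Our third result concerns the second question. It shows that Theorem~\ref{thm:main} is false without pair queries, and that the polynomial bounds of~\cite{PY26} do not extend to planar graphs.

\begin{theorem}[Adjacency-list model]\label{thm:nopair}
There is a connected planar graph $H^\star$ for which testers for induced-$H^\star$-freeness in the adjacency-list model obey the following bounds.
\begin{enumerate}
\item[(a)] On some class excluding a topological minor, for some fixed $\eps>0$ and infinitely many $n$, every two-sided tester makes $\Omega(\sqrt n)$ queries.
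\item[(b)] On planar graphs, every two-sided tester with query complexity independent of $n$ makes $\eps^{-\Omega(\log(1/\eps))}$ queries.
\item[(c)] On planar graphs, every one-sided tester with query complexity independent of $n$ makes $2^{\eps^{-\Omega(1)}}$ queries.
\end{enumerate}
\end{theorem}

These bounds also apply to the weaker random-neighbor model. Theorem~\ref{thm:main} does not improve the bound of~\cite{PY26} on outerplanar graphs. We also do not determine whether polynomially many queries suffice on planar graphs when pair queries are allowed.

\subsection{Proof overview and main ideas}

Pair queries let a tester verify a candidate copy. The difficulty is to find one. A sparse graph has few edges between high-degree vertices, and neighbor sampling may never see them. For non-induced copies one simply deletes these edges in the analysis. Here their deletion can create linearly many new induced copies, and keeping them can leave copies that no short random walk visits.

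\paragraph*{Learning to cross edges.}
We construct a sequence of reversible random walks. A step of the next walk proposes a vertex by running the current walk and uses a pair query to check that the proposal is a neighbor. An acceptance rule then evens out the probabilities, in the manner of the Metropolis algorithm. If the current walk connects the ends of an edge with noticeable probability, by any route, then the next walk crosses that edge at an almost ideal rate. This rate does not deteriorate from one round to the next, and each round multiplies the cost by only $\operatorname{poly}(1/\eps)$.

\paragraph*{A round that learns little.}
Give each edge the smaller degree of its ends as its weight. The total weight is $O(n)$, so one of the first $O(1/\eps)$ rounds learns only a small weight of new edges. Stopping at such a round is analogous to the iteration in~\cite{AFKS00}. We remove one end of each new edge and delete all edges that have not been learned. On a far input, the remaining graph has many induced copies. Following~\cite{CS19,HKMPV25}, we reassemble a copy from independently sampled branches. We then show that this copy is unlikely to span a deleted edge: any deleted edge that it spans too often would have been learned in the next round.

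\paragraph*{Lower bounds.}
For Theorem~\ref{thm:exp}, the forbidden subgraphs force edges between high-degree vertices, and each layer of forced edges spans twice the distance of the previous one. An expander prevents a few edits from stopping this process. For Theorem~\ref{thm:nopair}, the presence of one edge between two high-degree vertices stores the value of a Boolean variable. A single graph $H^\star$ enforces arbitrary weighted clauses on these values. A tester without pair queries sees the formula but not the assignment, so it has to test satisfiability.

\paragraph*{Organization.}
Section~\ref{sec:pre} gives the definitions. Section~\ref{sec:walks} constructs the walks, and Section~\ref{sec:tester} proves Theorem~\ref{thm:main}. Sections~\ref{sec:exp} and~\ref{sec:nopair} prove Theorems~\ref{thm:exp} and~\ref{thm:nopair}. They can be read independently, and their notation is local.

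\section{Preliminaries and access models}\label{sec:pre}

Graphs are finite and simple, and $u\sim v$ denotes adjacency. The input $G$ has vertex set $V=[n]$, and the tester knows $n$.

\paragraph{Queries and testers.}
A \emph{random-neighbor query} at $v$ returns a fresh uniformly random neighbor, or $\perp$ if there is none. A \emph{pair query} tells whether $u\sim v$. The adjacency-list model gives the degree of a vertex and the $i$th entry of its neighbor list, so two of its queries simulate a random-neighbor query. A tester on a class $\mathcal C$ accepts members of $\mathcal C$ that have the property, and rejects $\eps$-far members of $\mathcal C$, each with probability at least $2/3$. It is \emph{one-sided} if it always accepts the former.

\paragraph{Bounded expansion.}
Given a linear order on $V$, let $\WR_h[v]$ be the set of vertices $u$ such that some path of length at most $h$ from $v$ to $u$ has $u$ as its smallest vertex. We use the following characterization as our definition.

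\begin{theorem}[Zhu~\cite{Zhu09}]\label{thm:zhu}
A class $\mathcal C$ has bounded expansion if and only if, for every $h$, there is an integer $W$ such that each graph in $\mathcal C$ has a vertex order with $|\WR_h[v]|\le W$ for all $v$.
\end{theorem}

Every class excluding a topological minor has bounded expansion~\cite{NO12}.

In Sections~\ref{sec:walks} and~\ref{sec:tester}, $h$ is the largest order of a member of $\F$, and we fix such a $W$ and such an order of $G$. The tester does not know the order. Each vertex has at most $W-1$ smaller neighbors, so every subgraph with $k$ vertices has at most $Wk$ edges. Put
\[
w(v):=\max\{\deg_G(v),1\},\qquad m(u,v):=\min\{1,w(v)/w(u)\},
\]
and let $w(Z)$ be the total weight of a vertex set $Z$. Charging each edge to its later end, as in~\cite{CN85}, gives
\begin{equation}\label{eq:weights}
w(V)\le 2Wn,\qquad \sum_{uv\in E(G)}\min\{w(u),w(v)\}\le 2W^2n .
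\end{equation}

\paragraph{Excluding a topological minor.}
The graphs in our lower bounds have designated vertices called \emph{hubs}. Suppose that all other vertices have degree at most $\Delta$, and that each hub reaches at most $\Delta$ other hubs by paths with no internal hub. Then the graph contains no subdivision of $K_{\Delta+2}$. Indeed, the branch vertices would be hubs, and the $\Delta+1$ paths leaving one of them would meet distinct first hubs.

\section{Walks that cross edges between high-degree vertices}\label{sec:walks}

The main result of this section is Lemma~\ref{lem:walks}, which provides the walks used by the tester. A \emph{kernel} is a Markov transition matrix $K$ on $V$ with $w(u)K(u,v)=w(v)K(v,u)$ for all $u,v$. Powers and convex combinations of kernels are kernels. The \emph{cost} of a kernel is a worst-case bound on the queries needed to take one step.

Fix integers $D\ge1$ and $T\ge3$, and a multiple $M$ of $2D$ with $M\ge 24D\cdot 6^{2T}$. A vertex is \emph{light} if its weight is at most $D$. A vertex $u$ is \emph{regular} if
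\begin{enumerate}
\item[(R1)] $\sum_{v\sim u}m(u,v)\le D$; and
\item[(R2)] $u$ is light, or at least half of its neighbors are light.
\end{enumerate}

\begin{lemma}[Most weight is regular]\label{lem:regular}
At most $2W^2n/D$ edges have no light end. The irregular vertices have total weight at most $12W^2n/D$.
\end{lemma}

\begin{proof}
At most $2Wn/D$ vertices are not light, and they span at most $2W^2n/D$ edges. At a vertex failing (R2), these edges account for more than half of the degree. Such vertices therefore have total weight at most $8W^2n/D$. A vertex $u$ failing (R1) has $w(u)<D^{-1}\sum_{v\sim u}\min\{w(u),w(v)\}$. By~\eqref{eq:weights}, these vertices have total weight at most $4W^2n/D$.
\end{proof}

\paragraph*{The base kernel.}
From $u$, the kernel $B$ does one of the following, each with probability $1/3$.
\begin{itemize}
\item It stays at $u$.
\item It moves to a random neighbor, or stays if $u$ is isolated.
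\item It makes two random-neighbor queries at $u$. If the answers agree, it moves to a uniform vertex of $V$; otherwise it stays.
\end{itemize}
The third option moves to any given $v\ne u$ with probability $1/(w(u)n)$. Hence $B$ is a kernel, and its cost is $2$.

\paragraph*{The filter.}
Given a kernel $P$, define a step of $L[P]$ from $u$ as follows.
\begin{enumerate}
\item Draw $v$ from $P(u,\cdot)$, and draw $i$ uniformly from $\{0,\dots,M-1\}$.
\item Draw $i$ fresh samples from $P(u,\cdot)$ and $i$ fresh samples from $P(v,\cdot)$.
\item Move to $v$ if $u\sim v$, no sample of the first group equals $v$, and no sample of the second group equals $u$. Otherwise stay at $u$.
\end{enumerate}

\begin{lemma}[The filter evens out transition probabilities]\label{lem:filter}
$L[P]$ is a kernel. Every edge $uv$ satisfies $L[P](u,v)\le m(u,v)/M$. If $\max\{P(u,v),P(v,u)\}\ge 1/M$, then also $L[P](u,v)\ge m(u,v)/(3M)$.
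\end{lemma}

\begin{proof}
Put $a=P(u,v)$, $b=P(v,u)$, and $\mu=\max\{a,b\}$. Then
\[
L[P](u,v)=\frac aM\sum_{i=0}^{M-1}\bigl((1-a)(1-b)\bigr)^i .
\]
The sum is symmetric in $u$ and $v$, so $L[P]$ is a kernel. We may assume that $\mu>0$. Since $w(u)a=w(v)b$, we have $a=\mu\, m(u,v)$. Also $(1-\mu)^2\le(1-a)(1-b)\le1-\mu$. Thus the sum is at most $1/\mu$. When $\mu\ge1/M$, it is at least $(1-e^{-2})/(2\mu)\ge1/(3\mu)$.
\end{proof}

Set $K_0:=B$, and for $j\ge0$ define
\[
S_j:=K_j^{\,T},\qquad P_j:=S_j^{\,2},\qquad K_{j+1}:=\tfrac12B+\tfrac12\,L[P_j]^{M/(2D)} .
\]
Let $E_{j+1}$ consist of the edges $uv$ of $G$ with both ends regular and
\[
\max\{P_j(u,v),P_j(v,u)\}\ge 1/M .
\]
The sets $E_j$ appear only in the analysis.

\begin{lemma}[Properties of the walks]\label{lem:walks}
The following statements hold.
\begin{enumerate}
\item[(a)] $K_j(u,u)\ge1/6$ for all $u$. If $u,v$ are regular, then $S_j(u,v)\ge 6^{-T}w(v)/(108D^2n)$.
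\item[(b)] If $j\ge1$ and $uv\in E_j$, then $K_j(u,v)\ge m(u,v)/(24D)$.
\item[(c)] $E_1\subseteq E_2\subseteq\cdots$, and $E_1$ contains every edge that has two regular ends and a light end.
\item[(d)] The cost of $K_j$ is at most $2(2TM^2)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $K_j\ge B/2$ entrywise, which gives the first claim. By (R2), one step of $B$ from $u$ ends at a light vertex with probability at least $1/6$. From a light vertex, $B$ moves to each $y\in V$ with probability at least $1/(3Dn)$. Finally, $\sum_yB(y,v)\ge w(v)/(6D)$: use $y=v$ if $v$ is light, and the light neighbors of $v$ otherwise. Hence $B^3(u,v)\ge w(v)/(108D^2n)$. The walk may stay put in the remaining $T-3$ steps.

(b) Write $L=L[P_{j-1}]$ and $s=M/(2D)$. By (R1) and Lemma~\ref{lem:filter}, $L$ leaves a regular vertex with probability at most $D/M=1/(2s)$. Consider the $s$ trajectories that move from $u$ to $v$ once and otherwise stay. They give
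\[
L^s(u,v)\ge s\Bigl(1-\frac1{2s}\Bigr)^{s-1}\frac{m(u,v)}{3M}\ge\frac{m(u,v)}{12D}.
\]

(c) Let $uv\in E_j$ with $w(u)\le w(v)$. By (a) and (b), $P_j(u,v)\ge6^{-2T}/(24D)\ge1/M$, so $uv\in E_{j+1}$. If $u$ is light and $u\sim v$, then $P_0(u,v)\ge 6^{-2T}/(3D)\ge1/M$.

(d) A step of $L[P_j]$ uses at most $2M-1$ steps of $P_j$ and one pair query. A step of $P_j$ consists of $2T$ steps of $K_j$. So the cost grows by a factor of at most $2TM^2$ in each round.
\end{proof}

\section{The tester: algorithm and analysis}\label{sec:tester}

This section proves Theorem~\ref{thm:main}. We state the tester, extract a well-organized family of copies from a far input, and show that the walks assemble an induced copy from this family.

\subsection{Parameter setting and the algorithm}

Put
\begin{gather*}
D:=\lceil 32W^3/\eps\rceil,\qquad T:=h+2,\qquad
\beta:=\frac{1}{h^2\,2^{h^2}(2h)^h\,2^{hW}D},\\
\rho:=\frac{\beta}{4W},\qquad
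\kappa:=6^{-T}\Bigl(\frac{\rho}{108D^2}\Bigr)^h .
\end{gather*}
Let $M$ be the least multiple of $2D$ with $M\ge 2h^2W/(\kappa^2\rho)$. Then $M\ge\kappa^{-2}\ge24D\cdot6^{2T}$, as Section~\ref{sec:walks} requires. Moreover, $M$, $1/\rho$, and $1/\kappa$ are all $D^{O(1)}$. Let $n_0$ be the constant from Lemma~\ref{lem:pad} below.

\medskip
\noindent\textbf{Algorithm TestInduced.}
If $n<2n_0$, query all pairs and answer exactly. Otherwise, for each $j\in[D]$ and each rooted forest on $[r]$ with $r\le h$, repeat the following trial $\lceil4(2/(\kappa\rho))^h\rceil$ times.
\begin{enumerate}
\item For each root of the forest, choose a uniform vertex of $G$, take one step of $S_j$, and map the root to the result.
\item Going down the forest, map each other node to the result of one step of $S_j$ from the image of its parent.
\item Query all pairs of images. Reject if the images induce a member of $\F$.
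\end{enumerate}
Accept if no trial rejects.

\subsection{Structural facts for far graphs}

Our repairs will remove vertices, whereas edit distance keeps the vertex set. Turning removed vertices into isolated ones is unsafe when a member of $\F$ has an isolated vertex. The next lemma gives a safe way to put them back.

\begin{lemma}[Padding]\label{lem:pad}
There is $n_0=n_0(h,W)$ with the following property. Let $X$ be an induced-$\F$-free subgraph of $G$ with at least $n_0$ vertices. Then there is $A\subseteq V(X)$ with $|A|<W$ such that adding any number of new vertices, each with neighborhood $A$, leaves $X$ induced-$\F$-free.
\end{lemma}

\begin{proof}
Since $X$ is $W$-colorable, it has an independent set $I$ with $|I|\ge|V(X)|/W$. Choose $n_0$ so that $(2h)^{-W}|I|\ge\max\{W,4h\}$. Let $I(A)$ be the set of vertices of $I$ adjacent in $X$ to all of $A$. Choose a largest $A$ subject to $|A|\le W$ and $|I(A)|\ge(2h)^{-|A|}|I|$; the empty set qualifies.

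The graph $G$ contains no $K_{W,W}$, since the last vertex of such a subgraph would have $W$ smaller neighbors. Hence $|A|<W$. By maximality, each vertex outside $A$ is adjacent to fewer than $|I(A)|/(2h)$ vertices of $I(A)$.

Suppose that the padded graph has an induced member of $\F$, and let $U$ be its set of old vertices. At least half of $I(A)$ has no neighbor in $U\setminus A$, and at least $h$ of these vertices lie outside $U$. They are pairwise nonadjacent, and their neighborhood in $U$ is $A\cap U$. Substituting them for the new vertices gives an induced member of $\F$ in $X$, a contradiction.
\end{proof}

For the rest of this section, assume that $n\ge2n_0$ and that $G$ is $\eps$-far from induced-$\F$-freeness.

\begin{lemma}[A stable round with many copies]\label{lem:pack}
There are $j\in[D]$ and a subgraph $G_1$ of $G$ with these properties.
\begin{enumerate}
\item[(a)] All vertices of $G_1$ are regular, and all its edges lie in $E_j$.
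\item[(b)] Call an edge $uv$ of $G$ \emph{faint} if both ends lie in $G_1$ but the edge does not. Every faint edge satisfies $P_j(u,v)<1/M$ and $P_j(v,u)<1/M$.
\item[(c)] There is a multiset of more than $n/(hD)$ induced copies of members of $\F$ in $G_1$, such that each vertex $v$ lies in at most $w(v)$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $E_{j+1}\setminus E_j$ are pairwise disjoint. By~\eqref{eq:weights}, some $j\in[D]$ satisfies
\[
\sum_{uv\in E_{j+1}\setminus E_j}\min\{w(u),w(v)\}\le 2W^2n/D .
\]
Let $Z_1$ contain the irregular vertices, together with an end of smaller weight from each edge of $E_{j+1}\setminus E_j$. Then $w(Z_1)\le14W^2n/D$. Let $G_1$ have vertex set $V\setminus Z_1$ and all edges of $E_j$ within that set. Then (a) holds. A faint edge lies outside $E_{j+1}$, which gives (b). By Lemmas~\ref{lem:regular} and~\ref{lem:walks}(c), there are at most $2W^2n/D$ faint edges.

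Take a maximal multiset of induced copies in $G_1$ that uses each $v$ at most $w(v)$ times. Let $Z_2$ be the set of vertices used exactly $w(v)$ times. By maximality, $G_1-Z_2$ is induced-$\F$-free.

If (c) fails, then $w(Z_2)\le n/D$. So $Z:=Z_1\cup Z_2$ satisfies $|Z|\le w(Z)\le15W^2n/D\le n/2$. Delete the faint edges and all edges at $Z$, and reattach the vertices of $Z$ using Lemma~\ref{lem:pad}. The result is induced-$\F$-free. The number of edits is at most
\[
2W^2n/D+(W+1)\,w(Z)\le32W^3n/D\le\eps n,
\]
a contradiction.
\end{proof}

Fix this $j$ and $G_1$. We next thin out the copies. The last step of the proof is the pruning argument of~\cite{CS19}, which also appears in~\cite{HKMPV25,PY26}.

\begin{lemma}[An organized family]\label{lem:family}
There are a graph $H$ on $[r]$, isomorphic to a member of $\F$, and a multiset $\Q$ of order-preserving isomorphisms from $H$ onto induced subgraphs of $G_1$, with the following properties. Let $\lambda(v)$ count the members of $\Q$ whose image contains $v$, and call $v$ \emph{used} if $\lambda(v)>0$.
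\begin{enumerate}
\item[(Q1)] $|\Q|\ge\rho n$, and $\rho\, w(v)\le\lambda(v)\le w(v)$ for every used $v$.
\item[(Q2)] Each used vertex is the image of the same $x\in[r]$ in all copies containing it. We call $x$ its \emph{role}.
\item[(Q3)] If $u$ is used and $u\in\WR_h[v]$, then every copy in $\Q$ containing $v$ also contains $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the vertices of each copy from Lemma~\ref{lem:pack}(c) in increasing order. At most $h2^{h^2}$ labeled graphs arise. Keep only the copies giving the most frequent one, $H$.

Independently for each vertex of $G$, assign each role in $[h]$ with probability $1/(2h)$, and no role with probability $1/2$. Keep a copy $\varphi$ if each $\varphi(x)$ receives role $x$ and every other vertex of $\bigcup_x\WR_h[\varphi(x)]$ receives no role. This has probability at least $(2h)^{-h}2^{-hW}$. Some assignment therefore keeps at least $\beta n$ copies. They satisfy (Q2) and (Q3), and so does every subfamily.

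Finally, while some used vertex $v$ lies in fewer than $\rho\,w(v)$ copies, discard all those copies. Each vertex is treated at most once, so at most $\rho\,w(V)\le\beta n/2$ copies are lost. At least $\beta n/2\ge\rho n$ remain.
\end{proof}

\subsection{Assembling an induced copy}

Define a rooted forest on $[r]$ as follows. The least vertex of each component of $H$ is a root. Delete it, and build its subtrees in the same way from what remains of that component. Let $H_x$ be the subgraph induced by $x$ and its descendants. Then $H_x$ is connected and has least vertex $x$. Every edge of $H$ joins two \emph{comparable} nodes, meaning that one is an ancestor of the other.

If $y\in V(H_x)$ and $\varphi\in\Q$, a path from $y$ to $x$ in $H_x$ shows that $\varphi(x)\in\WR_h[\varphi(y)]$. By (Q2) and (Q3), all copies through $\varphi(y)$ therefore map $x$ to the same vertex $\varphi(x)$. We say that $\varphi(y)$ lies \emph{below} $\varphi(x)$, allowing equality. If $u$ has role $x$ and $y\in V(H_x)$, then the values $\lambda(v)$ of the role-$y$ vertices below $u$ sum to $\lambda(u)$.

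\begin{lemma}[Moving up and down]\label{lem:climb}
If $v$ lies below $u$, then
\[
S_j(v,u)\ge\kappa\qquad\text{and}\qquad S_j(u,v)\ge\kappa\rho\,\frac{\lambda(v)}{\lambda(u)} .
\]
For every regular $u$ and used $v$, we have $S_j(u,v)\ge\kappa\rho\,\lambda(v)/|\Q|$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the roles of $u$ and $v$. Take a path $y=y_0,y_1,\dots,y_t=x$ in $H_x$, with $t<h$. Suppose that the walk is at a vertex $v'$ of role $y_i$ below $u$, where $i<t$. Let $Y$ be the set of images of $y_{i+1}$ in the copies through $v'$. Each $v''\in Y$ lies below $u$ and is joined to $v'$ by an edge of $E_j$. It shares at most $\min\{w(v'),w(v'')\}$ copies with $v'$. Consequently,
\[
\sum_{v''\in Y}m(v',v'')\ge\frac{\lambda(v')}{w(v')}\ge\rho .
\]
By Lemma~\ref{lem:walks}(b), the next step of $K_j$ enters $Y$ with probability at least $\rho/(24D)$. After $t$ such steps, the walk is at a vertex of role $x$ below $u$, which is $u$ itself. It may then stay for $T-t$ steps. This gives $S_j(v,u)\ge\kappa$.

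The second bound follows from $S_j(u,v)=S_j(v,u)\,w(v)/w(u)$ and (Q1). For the third, Lemma~\ref{lem:walks}(a) gives $S_j(u,v)\ge\kappa\, w(v)/n$, and we apply (Q1) again.
\end{proof}

Choose a random map $\psi:[r]\to V$ from the roots downward, with independent choices. A root $x$ goes to a used vertex $v$ of role $x$ with probability $\lambda(v)/|\Q|$. A child $y$ of $x$ goes to a vertex $v$ of role $y$ below $\psi(x)$ with probability $\lambda(v)/\lambda(\psi(x))$. These ratios telescope. So the same formulas give the law of any $\psi(y)$, unconditionally or given the image of an ancestor.

\begin{lemma}[The assembled copy is induced in the input]\label{lem:assemble}
With probability at least $1/2$, the map $\psi$ is an isomorphism from $H$ onto an induced subgraph of $G$.
\end{lemma}

\begin{proof}
\emph{The copy is always induced in $G_1$.}
Distinct nodes have images of distinct roles, so $\psi$ is injective. If $x$ and $y$ are comparable, their images lie in a common copy from $\Q$. Hence they are adjacent in $G_1$ exactly when $xy\in E(H)$. Now suppose that $x,y$ are incomparable but $\psi(x)\psi(y)\in E(G_1)$. The earlier end of this edge is weakly reachable from the later one. By (Q3), both lie in a common copy, so $xy\in E(H)$. This is impossible for incomparable nodes.

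\emph{The copy rarely spans a faint edge.}
Note that $S_j(u,u)\ge6^{-T}\ge\kappa$ for all $u$. If $v$ lies below $u$, then $P_j(v,u)\ge\kappa^2\ge1/M$. Thus comparable nodes never give a faint edge.

Let $x,y$ be incomparable. If they lie in the same tree, condition on the image $z$ of their lowest common ancestor. Then $\psi(x)$ and $\psi(y)$ are independent; call their laws $\nu$ and $\nu'$. For $u$ and $v$ in the respective supports, Lemma~\ref{lem:climb} gives
\[
P_j(u,v)\ge S_j(u,z)\,S_j(z,v)\ge\kappa^2\rho\,\nu'(v).
\]
If $x,y$ lie in different trees, no conditioning is needed. The same bound then follows from $P_j(u,v)\ge S_j(u,u)S_j(u,v)$ and the last part of Lemma~\ref{lem:climb}. By symmetry, $P_j(v,u)\ge\kappa^2\rho\,\nu(u)$.

So if $uv$ is faint, both $\nu(u)$ and $\nu'(v)$ are less than $\theta:=1/(M\kappa^2\rho)$. Every vertex has fewer than $W$ smaller neighbors. Grouping the faint edges by their later end therefore gives
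\[
\Pr[\psi(x)\psi(y)\text{ is faint}]\le 2W\theta .
\]
There are at most $h^2/2$ pairs of nodes, and $h^2W\theta\le1/2$ by the choice of $M$. If no faint edge is spanned, the image of $\psi$ induces the same graph in $G$ as in $G_1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm rejects only after verifying an induced member of $\F$, so it is one-sided.

Suppose that $G$ is $\eps$-far and $n\ge2n_0$. Consider a trial with the index $j$ and the forest constructed above. A uniform vertex is regular with probability at least $1/2$, by Lemma~\ref{lem:regular}. By Lemma~\ref{lem:climb}, the trial produces each possible value of $\psi$ with at least $(\kappa\rho/2)^h$ times its probability under $\psi$. By Lemma~\ref{lem:assemble}, the trial rejects with probability at least $\frac12(\kappa\rho/2)^h$. The repetitions raise this to at least $1-e^{-2}>2/3$.

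There are $D^{O(1)}$ trials. By Lemma~\ref{lem:walks}(d), each makes at most $2hT(2TM^2)^D+h^2$ queries. Since $D=O(1/\eps)$ and $M=D^{O(1)}$, the total is $2^{O(\eps^{-1}\log(2/\eps))}$.
\end{proof}

\section{The exponential lower bound with pair queries}\label{sec:exp}

This section proves Theorem~\ref{thm:exp}. We define the property and the inputs, show that one input distribution is far from the property, and show that a tester cannot distinguish it from a distribution satisfying the property. The construction uses commuting left and right multiplications, as do the complexes of~\cite{DELLM22}. Expanders specified by local rules were used for a different testing lower bound in~\cite{AKP24}.

Let $A$ consist of the four matrices $\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$. Let $\Gamma=\mathrm{SL}_2(\mathbb F_p)$ for an odd prime $p$. We use two standard facts.
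\begin{itemize}
\item There is an absolute constant $\eta\in(0,1]$ such that, for every $F\subseteq\Gamma$, at least $\eta\min\{|F|,|\Gamma\setminus F|\}$ pairs $(g,a)\in F\times A$ have $ag\notin F$. This follows from Selberg's theorem; see~\cite{Lub94}.
\item For each $L$ and all large $p$, no nonempty reduced word over $A$ of length at most $L$ equals the identity of $\Gamma$~\cite{Mar82}.
\end{itemize}

\paragraph*{The property.}
We use eight link types: the four elements of $A$, and $\mathsf{up}$, $\mathsf{base}$, $\mathsf c_0$, $\mathsf c_1$. Identify them with $2,\dots,9$ in this order. In any graph, write $u\to_i v$ if both vertices have degree at least $10$ and there is a path $u,x_1,\dots,x_i,v$ in which $x_1$ lies in a $K_6$ and every $x_t$ lies in a $K_5$. We allow $u=v$, in which case the path is a cycle. The property consists of four rules.
\begin{enumerate}
\item[(B)] If $u\to_{\mathsf{base}}v$, then $u\sim v$.
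\item[(T)] If $a\in A$, $u\sim v$, $u\to_a u'$, and $v\to_a v'$, then $u'\sim v'$.
\item[(S)] If $u\ne v$ have a common neighbor, $u\to_{\mathsf{up}}u'$, and $v\to_{\mathsf{up}}v'$, then $u'\sim v'$.
\item[(C)] If $u\to_{\mathsf c_0}u$ and $v\to_{\mathsf c_1}v$, then $u\not\sim v$.
\end{enumerate}
A violation is certified by the subgraph induced on boundedly many vertices. Hence the property is induced-$\F$-freeness for a fixed finite family $\F$.

\paragraph*{The inputs.}
Fix $J\ge4$, a large integer $N$, and a large prime $p\equiv1\pmod{2^{J+1}}$. Choose a diagonal matrix $s\in\Gamma$ of order $2^{J+1}$, and put $s_j:=s^{2^j}$. For $f:\Gamma\to\{0,1\}$, the graph $G_f$ has hubs $(g,j)$ for $g\in\Gamma$ and $0\le j\le J$. Each hub $(g,j)$ is joined to $(gs_j,j)$ by a \emph{hidden edge}.

A \emph{link} of type $i$ is a path through $i$ new vertices. The first of them lies in a private $K_6$, and each of the others lies in a private $K_5$. A \emph{bundle} consists of $N$ parallel links. Add the following bundles:
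\begin{itemize}
\item of type $a$ from $(g,j)$ to $(ag,j)$, for each $a\in A$;
\item of type $\mathsf{up}$ from $(g,j)$ to $(g,j+1)$, for $j<J$;
\item of type $\mathsf{base}$ from $(g,0)$ to $(gs,0)$;
\item of type $\mathsf c_{f(g)}$ from $(g,J)$ to itself.
\end{itemize}
Pad each link of type $\mathsf c_0$ with isolated vertices so that the vertex set does not depend on $f$. Then $n=\Theta(NJ|\Gamma|)$. Non-hubs have degree at most $7$, and each hub reaches at most $10$ other hubs without passing through a hub. So all these graphs exclude $K_{12}$ as a topological minor.

\begin{lemma}[Satisfying and far inputs]\label{lem:exp}
If $f(g)=f(gs_J)$ for all $g$, then $G_f$ has the property. If $f(g)\ne f(gs_J)$ for at least a third of all $g$, then $G_f$ is $(c/J)$-far from the property, for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
In $G_f$, the vertices of degree at least $10$ are exactly the hubs, and no hub lies in a triangle. Hence $u\to_iv$ holds exactly for the bundles that were added. Two hubs are adjacent only through a hidden edge, and a common neighbor of distinct hubs is a hub. Rule (B) is now immediate. Rule (T) holds because left and right multiplication commute, and (S) holds because $s_j^2=s_{j+1}$. Rule (C) holds under the first hypothesis.

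Assume the second hypothesis, and suppose that at most $cn/J$ edits give a graph with the property. Call a bundle \emph{dead} if fewer than $10$ of its links keep all their edges. Every other bundle still gives its relation $u\to_iv$. A dead bundle costs at least $N/2$ edits. So, for small $c$, at most $\delta|\Gamma|$ bundles are dead, where $\delta:=\eta/20$.

Let $F_j$ be the set of $g$ for which $(g,j)\sim(gs_j,j)$ after the edits. If $g\in F_j$ and $ag\notin F_j$, then (T) shows that the $a$-bundle leaving $(g,j)$ or the one leaving $(gs_j,j)$ is dead. There are thus at most $2\delta|\Gamma|$ such pairs $(g,a)$. By expansion,
\begin{equation}\label{eq:boost}
|F_j|\ge|\Gamma|/2\quad\Longrightarrow\quad|\Gamma\setminus F_j|\le|\Gamma|/10 .
\end{equation}
Rule (B) gives $|\Gamma\setminus F_0|\le\delta|\Gamma|$. For $j<J$, rule (S) gives $g\in F_{j+1}$ whenever $g,gs_j\in F_j$ and neither of the $\mathsf{up}$-bundles leaving $(g,j)$ and $(gs_{j+1},j)$ is dead. Therefore
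\[
|\Gamma\setminus F_{j+1}|\le2|\Gamma\setminus F_j|+2\delta|\Gamma| .
\]
By induction and~\eqref{eq:boost}, $|\Gamma\setminus F_J|\le|\Gamma|/10$. Since $1/10+2\delta<1/3$, some $g\in F_J$ has $f(g)\ne f(gs_J)$ while neither of the two corresponding color bundles is dead. This violates (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
In the first distribution, $f$ is uniform subject to $f(g)=f(gs_J)$ for all $g$. In the second, $f$ is uniform without constraints. In both, permute the vertex names and each neighbor list uniformly at random. Keep $J$ fixed and let $N,p\to\infty$. By Lemma~\ref{lem:exp}, the first input always has the property, and the second is $(c/J)$-far with probability $1-o(1)$.

Consider a tester making $q\le2^{J-3}$ queries. Assign \emph{position} $g$ to each hub $(g,j)$ and to all vertices of the bundles leaving it, including their padding. All positions have equally many vertices. Crossing an edge that is not hidden either keeps the position, multiplies it on the left by an element of $A$, or multiplies it on the right by $s^{\pm1}$.

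A vertex is \emph{touched} once it appears in a query or an answer. It is \emph{fresh} if it first appears in a query. Each fresh vertex is uniform among the untouched vertices. A hub has at most two hidden edges, at random places in a list of length at least $N$. Hence both of the following hold with probability $1-o(1)$.
\begin{itemize}
\item No neighbor query follows a hidden edge.
\item No two fresh vertices have positions $g$ and $\omega gs^i$, where $\omega$ is a word over $A$ of length at most $2q$ and $i$ is an integer.
\end{itemize}
On this event, every touched position has the form $\omega gs^i$, where $g$ is the position of a fresh vertex, $|\omega|\le q$, and $|i|\le q$.

Suppose that two touched positions differ by right multiplication by $s_J$. They must come from the same fresh vertex, so
\[
\omega^{-1}\omega'=g\,s^{\,i-i'+2^J}g^{-1}
\]
for suitable $\omega,\omega',i,i'$. Since $|i-i'|<2^J$, the right side is not the identity, and its order divides $2^{J+1}$. Thus $\omega^{-1}\omega'$ is a nontrivial element of the free group, and so is its $2^{J+1}$th power. That power is a word of bounded length that equals the identity in $\Gamma$. This is impossible for large $p$.

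The answers depend on $f$ only through its values at touched positions. As long as no two such positions differ by $s_J$, these values are independent uniform bits in both distributions. The two transcripts therefore have total variation distance $o(1)$, and the tester fails. Taking $J=\lfloor c/\eps\rfloor$ completes the proof.
\end{proof}

\section{Lower bounds without pair queries}\label{sec:nopair}

This section proves Theorem~\ref{thm:nopair}. Its main tool is Lemma~\ref{lem:encode}, which encodes weighted satisfiability using one forbidden induced subgraph. We then apply the lemma to three families of formulas.

\subsection{Encoding a formula}

Let $\Phi$ be a 3CNF formula with positive integer clause weights. Each clause has one to three literals on distinct variables. Some variables are designated as \emph{inputs}. For a bit string $y$ indexed by the inputs, let $\Phi_y$ be obtained by adding unit clauses of weight $1$ that fix the inputs to $y$. Let $\omega$ be the total weight of $\Phi_y$, and discard variables that occur in no clause. We call $\Phi_y$ \emph{$\gamma$-unsatisfiable} if every assignment violates clauses of total weight at least $\gamma\omega$. A formula is \emph{planar} if its variable--clause incidence graph is planar.

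\paragraph*{The graph $H^\star$.}
Start with a center $z$ and six paths from it, called \emph{legs}. Leg $i$ has length $200+30i$. The far end of each of legs $1,2,3$ lies in a private triangle. The far end of each of legs $4,5,6$ lies in a private $4$-cycle. Finally, add a \emph{tail} $z,p_1,p_2,p_3,p_4$, where $p_4$ lies in a private $K_4$.

\begin{lemma}[Encoding]\label{lem:encode}
There is an absolute constant $c>0$ such that, for every $\Phi$ and $N\ge1$, there are graphs $G(y)$ on a common set of $\Theta(N\omega)$ vertices with these properties.
\begin{enumerate}
\item[(i)] Each adjacency-list query to $G(y)$ can be answered by reading at most one bit of $y$.
\item[(ii)] If $\Phi_y$ is $\gamma$-unsatisfiable, then $G(y)$ is $c\gamma$-far from induced-$H^\star$-freeness.
\item[(iii)] If $\Phi_y$ is satisfiable, there is a random induced-$H^\star$-free graph $\widetilde G(y)$ on the same vertex set. Any $q$ fixed adjacency-list queries have the same answers in $G(y)$ and $\widetilde G(y)$ with probability at least $1-q/N$.
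\item[(iv)] If $\Phi$ is planar, all these graphs are planar. If each variable occurs in at most $\Delta$ clauses, they exclude a topological minor depending only on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.}
Each clause $C$ of $\Phi_y$ has a hub $z_C$. Each variable $x$ has two nonadjacent hubs $a_x,b_x$. Give $a_x$ pendant leaves $a_x^1,\dots,a_x^N$, and give $b_x$ pendant leaves $b_x^1,\dots,b_x^N$. The \emph{groups} of $C$ are $\{z_C\}$ and the sets $\{a_x,b_x\}$ for the variables $x$ of $C$. Assign distinct legs to the literals of $C$: triangle legs to negative literals, and $4$-cycle legs to positive literals.

For a clause $C$ of weight $\omega_C$, add $N\omega_C$ disjoint \emph{units}. Each unit consists of the following new vertices.
\begin{itemize}
\item A copy of $H^\star$ whose center is identified with $z_C$. For each literal on a variable $x$, remove the short cycle at the end of its leg, and let that leg end at $a_x$.
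\item For each group of $C$, a \emph{left piece}. This is a copy of the component of $H^\star-p_2$ containing $z$, with $p_1$ joined to every hub of the group.
\item For each group of $C$, a \emph{right piece}. This is a copy of the $K_4$, with $p_4$ joined to every hub of the group.
\end{itemize}
The hubs themselves belong to no unit. Pad the units of the input clauses with isolated vertices so that their size does not depend on the sign. Order each hub's list by unit, followed by any leaves. Then each list depends on at most one bit of $y$, which proves (i).

Given a satisfying assignment, obtain $\widetilde G(y)$ as follows. For each true variable $x$, choose $t\in[N]$ uniformly. Replace the edges $a_xa_x^t$ and $b_xb_x^t$ by $a_xb_x$ and $a_x^tb_x^t$, at the same places in the lists. No degree changes. Each query concerns at most one pair $(x,t)$, so its answer changes with probability at most $1/N$.

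These graphs arise from the incidence graph by replacing edges with parallel paths and attaching planar graphs at single vertices, possibly with extra isolated vertices and edges. This gives the planarity claim in (iv). The other claim follows from the observation at the end of Section~\ref{sec:pre}.

\medskip
\emph{Proof of (ii).}
Let $G'$ be an induced-$H^\star$-free graph on the same vertices. Declare $x$ true when $a_xb_x\in E(G')$. Let $C$ be violated by this assignment. Suppose that, for some unit of $C$, no edited pair lies within the unit or between the unit and a hub of $C$.

If hubs $u,v$ from different groups of $C$ are adjacent in $G'$, take the unit's left piece at $u$ and its right piece at $v$. Together with $u,v$, they induce $H^\star$, with $u=p_2$ and $v=p_3$.

Otherwise, the only edges among the hubs of $C$ are the edges $a_xb_x$ for true $x$. The unit contains two nonadjacent common neighbors of $a_x$ and $b_x$, one in each piece. For a negative literal, $x$ is true, so one of them forms a triangle with $a_x,b_x$. For a positive literal, $x$ is false, so the two form an induced $4$-cycle with $a_x,b_x$. These cycles complete the unit's copy of $H^\star$ at $z_C$ to an induced copy.

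Both cases are contradictions. So each unit of each violated clause accounts for a different edit. There are at least $\gamma N\omega$ edits, which proves (ii).

\medskip
\emph{Proof that $\widetilde G(y)$ is induced-$H^\star$-free.}
Call the copies of legs in the construction \emph{long paths}. Their internal vertices have degree $2$. After these internal vertices are deleted, every remaining path has length at most $14$. The \emph{inner end} of a long path is a hub $z_C$ or the center of a left piece. No inner end lies on a cycle of length at most $4$.

Suppose that $\widetilde G(y)$ has an induced copy of $H^\star$. The image of leg $i$ joins two vertices of degree at least $3$, so it traverses each long path fully or not at all. Its length lies between $230$ and $380$. It therefore contains exactly one long path and at most $28$ other edges. The leg lengths are $30$ apart, so the image is exactly a long path of index $i$. Its far end lies on a short cycle. Hence the image of $z$ is its inner end.

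Suppose first that $z$ is mapped to a hub $z_C$. For each literal of $C$, its leg must end at the corresponding $a_x$. The vertex $a_x$ lies in a triangle only if $x$ is true, and in an induced $4$-cycle only if $x$ is false. So every literal of $C$ is false, a contradiction.

Suppose instead that $z$ is mapped to the center of a left piece. This center has degree $7$, so the tail passes through the vertex $p_1$ of that piece and then through a hub $u$. Let $v$ be the next vertex of the tail. It is adjacent to a $K_4$ that does not contain it. The only $K_4$'s of the graph are those in right pieces and in the tails of units. So $v$ is either a hub or the vertex $p_3$ of a unit's tail. The latter has no hub neighbor. Thus $u$ and $v$ are adjacent hubs, and they form a group. But then $p_1$ is adjacent to $v$, so the copy is not induced.
\end{proof}

We use the lemma as follows. Take a tester with proximity parameter $c\gamma$ that makes $q\le N/100$ queries, and run it on $G(y)$. By (i), this gives an algorithm reading at most $q$ bits of $y$. By (ii), it accepts with probability at most $1/3$ when $\Phi_y$ is $\gamma$-unsatisfiable.

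When $\Phi_y$ is satisfiable, fix the tester's coins and apply (iii) to the queries it makes on $G(y)$. This shows that the algorithm accepts with probability at least $2/3-1/100$. If the tester is one-sided, the algorithm always accepts such $y$, because a rejecting run would also occur on some outcome of $\widetilde G(y)$.

\subsection{Bounded expansion}

\begin{proof}[Proof of Theorem~\ref{thm:nopair}(a)]
We use the matrices of Bogdanov, Obata, and Trevisan~\cite{BOT02}. For some $\delta>0$ and infinitely many $k$, there is a $10k\times k$ matrix $R$ over $\mathbb F_2$ with these properties: each row has at most three ones, each column has at most $30$ ones, and every set of at most $\delta k$ rows is linearly independent.

Let $\Phi$ express $y=Rx$, with inputs $y$, using a constant number of weight-$1$ clauses and private auxiliary variables for each row. Every variable occurs a bounded number of times.

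If $y=Rx$ for uniform $x$, then $\Phi_y$ is satisfiable and any $\delta k$ bits of $y$ are uniform. If $y$ is uniform, then with probability at least $1-2^ke^{-10k/8}=1-o(1)$ it differs from every $Rx$ in at least a quarter of its positions. In that case $\Phi_y$ is $\gamma$-unsatisfiable for an absolute constant $\gamma>0$. An algorithm reading at most $\delta k$ bits cannot distinguish the two distributions.

Take $N=k$ in Lemma~\ref{lem:encode}. Then $n=\Theta(k^2)$, and the tester needs $\Omega(k)=\Omega(\sqrt n)$ queries.
\end{proof}

\subsection{Planar graphs}

Lichtenstein's crossover construction~\cite{Lic82} turns any 3CNF formula into a planar one of polynomial size, with additional variables. An assignment satisfies the original formula exactly when it extends to a satisfying assignment of the new one. Hence every Boolean circuit condition can be expressed in this way by a planar formula of polynomial size.

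We compose such formulas along a tree. For related questions about testing read-once formulas, see~\cite{FGL12}. Let $X_0,X_1\subseteq\{0,1\}^k$ be nonempty sets at Hamming distance at least $t\ge1$, each recognized by a circuit of size $k^{O(1)}$. Take the complete $k$-ary tree of height $d$, with its leaves at level $0$. Each node is a variable, and the leaves are the inputs.

At each internal node of level $i$, place a \emph{gate}. This is a planar formula with private auxiliary variables, expressing that the children's values lie in $X_b$, where $b$ is the node's value. Give its clauses weight $t^i$. Add a unit clause of weight $t^d$ requiring the root to be $0$. The gates are glued at single vertices in a tree pattern, so the resulting formula $\Phi$ is planar. The total weight is at most $d\,k^{d+O(1)}$.

Call $y$ a \emph{$b$-word} if it extends to an assignment satisfying all gates with root value $b$. For a $0$-word, $\Phi_y$ is satisfiable.

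\begin{lemma}[Robustness of the tree]\label{lem:tree}
If $y$ is a $1$-word, then $\Phi_y$ is $\gamma$-unsatisfiable with $\gamma\ge(t/k)^d/(d\,k^{O(1)})$.
\end{lemma}

\begin{proof}
Fix an extension witnessing that $y$ is a $1$-word, and consider any assignment. We claim that if the two disagree at a node of level $i$, then the assignment violates weight at least $t^i$ in that node's subtree. At a leaf, it violates the input clause. At an internal node, either it violates a clause of the gate, or the two assignments disagree on at least $t$ children and induction applies. Finally, every assignment either violates the root clause or disagrees with the extension at the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopair}(b)]
Put $t=2^d$ and $k=10t$. Choose $k/2+1$ uniform vectors in $\mathbb F_2^k$. Let $X_0$ be the span of the first $k/2$, and let $X_1$ be its translate by the last. At most $2^{0.47k}$ vectors have weight at most $t$. For large $d$, a union bound therefore gives a choice with two properties. Every nontrivial combination of the chosen vectors has weight greater than $t$, and no nonzero vector of weight at most $t$ is orthogonal to $X_0$. Thus $X_0$ and $X_1$ are at distance at least $t$, and a uniform element of either set is uniform on any $t$ coordinates. Both sets have circuits of size $k^{O(1)}$.

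Generate a random $b$-word from the root down, choosing the children of a node with value $b'$ uniformly from $X_{b'}$. We claim that any set of fewer than $(t+1)^d$ leaves has the same law for $b=0$ and $b=1$. This is trivial for height $0$. For the induction step, at most $t$ subtrees of the root contain $(t+1)^{d-1}$ or more of the leaves. The values at the tops of these subtrees are uniform for both $b$. In every other subtree, the law of the chosen leaves does not depend on the value at the top. The subtrees are independent given their top values, so the claim follows.

Hence an algorithm reading at most $t^d=2^{d^2}$ bits accepts both distributions with the same probability. Lemma~\ref{lem:tree} gives $\gamma\ge2^{-O(d)}$. Apply Lemma~\ref{lem:encode} with $N$ large, and choose $d=\Theta(\log(1/\eps))$ so that $\eps\le c\gamma$. The tester needs $2^{d^2}=\eps^{-\Omega(\log(1/\eps))}$ queries.
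\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopair}(c)]
Put $k=d+1$ and $t=d$. Let $X_1$ contain only the all-ones string, and let $X_0$ contain the strings with at most one $1$. The all-ones input is a $1$-word. Since $(t/k)^d\ge1/e$, Lemma~\ref{lem:tree} gives $\gamma\ge d^{-O(1)}$.

For any set of fewer than $2^d$ leaves, some $0$-word equals $1$ on that set. This is trivial for height $0$. Otherwise, at most one subtree of the root contains $2^{d-1}$ or more of these leaves. Fill that subtree with ones, and use induction to give every other child of the root the value $0$.

A one-sided algorithm therefore cannot reject the all-ones input after reading fewer than $2^d$ bits. Lemma~\ref{lem:encode}, with $N$ large and $d=\eps^{-\Omega(1)}$, completes the proof.
\end{proof}

\end{document}
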